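\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\SetArgSty{textnormal}
\hideLIPIcs
\nolinenumbers

\title{Optimal Resilient Sorting and Priority Queues with Little Safe Memory}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\newcommand{\Insert}{\ensuremath{\texttt{Insert}}\xspace}
\newcommand{\DeleteMin}{\ensuremath{\texttt{DeleteMin}}\xspace}
\newcommand{\Pivot}{\ensuremath{\texttt{Pivot}}\xspace}
\newcommand{\Split}{\ensuremath{\texttt{Split}}\xspace}
\newcommand{\Open}{\ensuremath{\texttt{Open}}\xspace}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\begin{document}
\maketitle

\begin{abstract}
We consider sorting and priority queues in the Faulty-RAM model, where an adversary performs $\alpha\le\delta$ memory corruptions and only a small safe memory is out of its reach.
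We sort $n$ keys deterministically in $O(n\log n+\alpha)$ time using $O(1)$ safe words. The previous bound was $O(n\log n+\alpha\delta)$.
For deterministic comparison-based priority queues that keep $S\le\log\delta$ keys in safe memory between operations, we show that the optimal amortized time is $\Theta(\log n+(S+1)\delta^{1/(S+1)})$ when $n\ge2\delta$. The previous upper bound was $O(\log n+\delta/S)$.
\end{abstract}

\section{Introduction}

Large memories occasionally lose the contents of a word without any warning. The consequences can be out of all proportion to the fault: one wrong key is enough to make mergesort misplace a constant fraction of its input. \emph{Resilient} algorithms are designed so that the data which is not hit is still processed correctly.

The standard setting for such algorithms is the \emph{Faulty-RAM} model of Finocchi and Italiano~\cite{FI08}. An adversary may overwrite memory words at any time, at most $\delta$ times in total, and only a small \emph{safe memory} is protected. We write $\alpha\le\delta$ for the number of corruptions that actually occur. We study two of the basic problems of this model.
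\begin{description}
\item[Resilient Sorting:] Permute an array of $n$ keys so that the keys that are never corrupted appear in non-decreasing order.
\item[Resilient Priority Queues:] Maintain a collection of keys under $\Insert(x)$, which adds $x$, and $\DeleteMin()$, which removes and returns either a minimum uncorrupted key or a corrupted key.
\end{description}

Storing $2\delta+1$ copies of every word protects any algorithm, but multiplies its time and space by $\Theta(\delta)$. Much better solutions are known. With $O(1)$ safe words, one can sort in $O(n\log n+\alpha\delta)$ time~\cite{FGI09} and run a priority queue in $O(\log n+\delta)$ amortized time~\cite{JMM07}. De~Stefani and Silvestri~\cite{DS15} showed that $\Theta(S)$ safe words improve these bounds to $O(n\log n+\alpha(\delta/S+\log S))$ and $O(\log n+\delta/S)$. They also pointed out that the $\Omega(\log n+\delta)$ lower bound of~\cite{JMM07} does not cover priority queues that keep keys in safe memory between operations. To the best of our knowledge, their bounds have not been improved, and no matching lower bounds are known. This leaves open how the cost of resilience really depends on the amount of safe memory.

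\subsection{Our results}

For sorting, we show that additional safe memory is unnecessary. We give a deterministic comparison-based algorithm that uses $O(1)$ safe words and linear space, does not need to know $\delta$, and runs in $O(n\log n+\alpha)$ time (Theorem~\ref{thm:sort}). This is optimal whenever $\delta=O(n\log n)$. With $O(1)$ safe words, optimal time was previously achieved only for $\delta=O(\sqrt{n\log n})$.

The latter range has been regarded as the best possible because of a lower bound in~\cite{FI08}. Our algorithm shows that this lower bound does not extend to algorithms that can copy keys and hold a key in safe memory across several comparisons. The model permits both, and both are used in~\cite{KT12,DS15}. In fact, \emph{every} deterministic comparison-based resilient sorting algorithm that makes $o(n\delta)$ comparisons holds keys in safe memory (Proposition~\ref{prop:nosafe}).

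For priority queues, we determine the whole trade-off. Say that a priority queue \emph{retains} $S$ keys if, between operations, at most $S$ words of safe memory contain keys. For each $0\le S\le\log\delta$, we give a linear-space priority queue that retains $S$ keys, uses $O(S+1)$ safe words, and takes
\[
O\big(\log n+(S+1)\,\delta^{1/(S+1)}\big)
\]
amortized time per operation, plus $O(\alpha)$ time overall (Theorem~\ref{thm:pq}). For $n\ge2\delta$ we prove a matching lower bound for deterministic comparison-based priority queues (Theorem~\ref{thm:lower}). Thus a single retained key reduces the overhead from $\delta$ to $\sqrt\delta$, and $O(1)$ safe words reduce it to $\delta^{\varepsilon}$ for any fixed $\varepsilon>0$. For $n\ge\delta$, time $O(\log n)$ is reached with $O(\log\delta)$ safe words, whereas~\cite{DS15} needs $\Omega(\delta/\log n)$.

Our approach resembles the idea behind the resilient dynamic trees of Gual\`a, Leucci, and Ziccardi~\cite{GLZ21}. They place checkpoints in a regular pattern, replicate only the checkpoints, and let $\delta$ unprotected items pay for each of them. When corruptions disturb the pattern, the damage stays local.

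We work with ranks instead of depths. For us, a \emph{checkpoint} is an array position such that no uncorrupted key on one side exceeds an uncorrupted key on the other. Corruptions can push a partition away from its intended position, but we can move it back there \emph{exactly}, at constant cost per corruption. The checkpoints needed for sorting are then so regular that they need not be stored at all. In the priority queue, the checkpoints that last for at least $\delta$ operations are replicated, and those operations pay for them. To go below $\delta$ time per operation we add $S$ shorter scales, each guarded by one safe key.

We have not tried to optimize constants. We leave open whether the term $\alpha$ is needed for sorting when $\delta=\omega(n\log n)$, and whether our priority queue can be deamortized.

\subsection{Related work}

\subparagraph{Resilient algorithms and data structures.}
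The closest work to our sorting algorithm is that of Kopelowitz and Talmon~\cite{KT12}. They find an element whose rank is within $\alpha$ of a given one in $O(n)$ deterministic time, and derive variants of quicksort that run in $O(n\log n+\alpha\delta)$ time. Our procedure \Split has the same outline as their randomized selection algorithm, including its two safe bounds. Our additional observation is that such a procedure leaves behind an exact checkpoint, even though the rank of the value it returns is only approximate. Charging a failed verification to the corruptions that caused it is also an idea from~\cite{KT12}. Using $\delta$ surplus keys to guarantee an uncorrupted witness is a standard device~\cite{FGI09,JMM07,DS15}.

\subparagraph{Related techniques in other settings.}
Our pivot selection amplifies majorities through an expander, as is done for noisy circuits~\cite{Pip85}. The fixed schedule of our priority queue resembles that of oblivious priority queues~\cite{JLS21}, and its array layout resembles that of quickheaps~\cite{NP10}. A trade-off of the same shape as ours arises when a computation is reversed with few checkpoints~\cite{Gri92}.

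\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:sort} shows how to place a checkpoint and derives the sorting algorithm. Section~\ref{sec:pq} builds the priority queue on the same procedure. Section~\ref{sec:lower} contains the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Notation.}
We write $\log$ for the base-$2$ logarithm and assume $\delta\ge2$. A key occupies one word. The possible contents of a word are totally ordered, and keys need not be distinct. Indices and counters fit in $O(1)$ words.

\subparagraph*{Faulty memory model.}
A \emph{corruption} replaces the contents of one word, or \emph{cell}, of the main memory by an arbitrary value. The adversary sees both memories, is computationally unbounded, and can act between any two steps. It cannot alter the safe memory, which includes the processor's registers.

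Our algorithms move keys through the safe memory, so each key has one current location. A key becomes \emph{corrupted}, and remains so, when the adversary overwrites that location. We also make scratch copies of values. Overwriting a scratch copy counts towards $\alpha$ but does not make any key corrupted.

A \emph{replicated} variable is stored in $2\delta+1$ cells. It can be written, and read correctly by majority vote, in $O(\delta)$ time with $O(1)$ safe words~\cite{BM91}.

\subparagraph*{Expanders.}
For every $q$, the Margulis--Gabber--Galil graph is an $8$-regular multigraph on $\mathbb Z_q^2$ whose neighbours are given by eight fixed affine maps. All its non-trivial eigenvalues have absolute value at most $5\sqrt2<8$ \cite[Theorem~8.2]{HLW06}. Take $q=2^j$ and a suitable fixed power of this graph. We obtain, for a constant $d$ and every $j\ge1$, a $d$-regular multigraph $G_j$ on $4^j$ vertices whose normalized non-trivial eigenvalues have absolute value at most $1/32$. Its neighbours can be computed in $O(1)$ time and space, and we always count them with multiplicity.

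\begin{lemma}\label{lem:exp}
Let $N=4^j$ and let $B$ be a set of at most $3N/8$ vertices of $G_j$. Fewer than $N/32$ vertices have at least $d/2$ neighbours in $B$.
\end{lemma}
\begin{proof}
Let $f(v)$ be the fraction of the neighbours of $v$ that lie in $B$. The eigenvalue bound gives $\sum_v(f(v)-|B|/N)^2\le|B|/32^2$. Each vertex with $f(v)\ge1/2$ contributes at least $1/64$ to the sum, so there are at most $|B|/16<N/32$ of them.
\end{proof}

\section{Warming Up: Resilient Sorting}\label{sec:sort}

If the pivot is held in safe memory, a partition step puts every uncorrupted key on the correct side, however many corruptions occur. Two obstacles stand between this fact and a resilient quicksort. We need good pivots, and the recursion stack does not fit in safe memory. We deal with them in this order. Nothing in this section uses the value of $\delta$.

\subparagraph{Finding a pivot.}
Let $X_J$ be an array of $4^J$ keys. We shrink it repeatedly into scratch arrays $X_{J-1},\dots,X_0$, where $X_j$ has $4^j$ cells at fixed addresses. The only entry of $X_0$ is a candidate pivot, which we then test against larger and larger arrays.

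A value $p$ \emph{passes the test} on $X_j$ if, in one scan of $X_j$, we read at least $4^j/4$ values that are at most $p$ and at least $4^j/4$ values that are at least $p$. Reading $p$ from $X_0$ counts as passing the test on $X_0$. When a test fails, we rebuild only the smaller arrays. See Algorithm~\ref{alg:pivot}. There, each median is computed after reading the $d$ values into safe memory. At least $d/2$ of these values are at most the median, and at least $d/2$ are at least the median.

\begin{algorithm}[t]
\caption{$\Pivot(j)$}\label{alg:pivot}
\small
\lIf{$j=0$}{\Return the entry of $X_0$}
\Repeat{$p$ passes the test on $X_j$}{
 \For{$v=1,\dots,4^{j-1}$}{
  $X_{j-1}[v]\gets$ median of the values $X_j[u]$ over the neighbours $u$ of $v$ in $G_j$\;
 }
 $p\gets\Pivot(j-1)$\;
}
\Return $p$\;
\end{algorithm}

The only local variable needed after the recursive call is $j$, which is recovered by an increment. Hence no stack is needed and $O(1)$ safe words suffice.

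\begin{lemma}\label{lem:pivot}
$\Pivot(J)$ returns a value that has just passed the test on $X_J$. It takes $O(4^J+\alpha')$ time, where $\alpha'$ is the number of corruptions during the call.
\end{lemma}
\begin{proof}
An \emph{attempt at level $j$} is one iteration of the outer loop of $\Pivot(j)$, including its test. Let $N=4^j$. We claim that, during a failed attempt at level $j$, at least $N/32$ corruptions hit $X_j$ or $X_{j-1}$.

Suppose not. By symmetry, assume that the test read fewer than $N/4$ values that are at most $p$. Let $B$ consist of the cells in which such values were read, together with the cells of $X_j$ hit during the attempt. Then $|B|<N/4+N/32<3N/8$. The attempt does not write to $X_j$, so every cell outside $B$ held a value larger than $p$ throughout the attempt.

If $v$ has fewer than $d/2$ neighbours in $B$, the value written to $X_{j-1}[v]$ is therefore larger than $p$. By Lemma~\ref{lem:exp}, fewer than $N/32$ of the values written to $X_{j-1}$ are at most $p$. The recursive call does not write to $X_{j-1}$, and fewer than $N/32$ of its cells are hit. Thus any scan of $X_{j-1}$ in that call reads fewer than $N/16=4^{j-1}/4$ values that are at most $p$. But $p$ passed the test on $X_{j-1}$, a contradiction.

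An attempt at level $j$ takes $O(4^j)$ time apart from its recursive call, and each call ends with its only successful attempt. Charge a successful attempt to the closest enclosing failed attempt, or to the initial call if there is none. A failed attempt at level $j$ is charged for one successful attempt at each lower level, so its total cost is $O(4^j)$. Likewise, the initial call is charged $O(4^J)$.

By the claim, we can pass the cost of a failed attempt at level $j$ to the corruptions of $X_j$ and $X_{j-1}$ that occur during it, at $O(1)$ each. Attempts at the same level are disjoint in time, so each corruption is charged at most twice.
\end{proof}

\subparagraph{Placing a checkpoint.}
A partition step creates a checkpoint at a position that the adversary can influence. We want one at a prescribed position $q$. Algorithm~\ref{alg:split} keeps partitioning the part that contains cell $q$, and stops when this cell falls among the keys found equal to the pivot.

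The partition is the usual in-place three-way partition. It classifies each key once, according to the value read at that moment, and takes linear time regardless of corruptions. All variables of the algorithm, including the two ends of the window $W$, are in safe memory.

\begin{algorithm}[t]
\caption{$\Split(Y,q)$, for an array $Y$ and $1\le q\le|Y|$}\label{alg:split}
\small
$W\gets Y$; \quad $\lo\gets-\infty$; \quad $\hi\gets+\infty$\;
\While{true}{
 Let $X_J$ be the first $4^J$ cells of $W$, where $4^J\le|W|<4^{J+1}$\;
 $p\gets\Pivot(J)$; \quad $\bar p\gets\min\{\max\{p,\lo\},\hi\}$\;
 Partition $W$ around $p$ into consecutive parts $W_<$, $W_=$, $W_>$\;
 \lIf{cell $q$ of $Y$ is in $W_=$}{\Return $\bar p$}
 \leIf{cell $q$ of $Y$ is in $W_<$}{$(W,\hi)\gets(W_<,\bar p)$}{$(W,\lo)\gets(W_>,\bar p)$}
}
\end{algorithm}

\begin{lemma}\label{lem:split}
$\Split(Y,q)$ permutes the keys of $Y$ and returns a value $\theta$ such that the uncorrupted keys in the first $q$ cells are at most $\theta$, and the other uncorrupted keys are at least $\theta$. It uses $O(1)$ safe words, $O(|Y|)$ scratch cells, and $O(|Y|+\alpha')$ time, where $\alpha'$ is the number of corruptions during the call.
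\end{lemma}
\begin{proof}
The loop maintains that $\lo\le\hi$, that $W$ contains cell $q$, and that an uncorrupted key is at most $\lo$ if it lies to the left of $W$, belongs to $[\lo,\hi]$ if it lies in $W$, and is at least $\hi$ if it lies to the right of $W$.

Indeed, $\lo\le\bar p\le\hi$. Moreover, for $x\in[\lo,\hi]$, $x\le p$ implies $x\le\bar p$, and $x\ge p$ implies $x\ge\bar p$. After the partition, the uncorrupted keys of $Y$ are therefore at most $\bar p$ to the left of $W_=$, equal to $\bar p$ in $W_=$, and at least $\bar p$ to the right of $W_=$. This preserves the invariant, and also shows that the returned value is correct.

Consider an iteration with $|W|=w$ during which $a$ corruptions occur. By Lemma~\ref{lem:pivot} it takes $O(w+a)$ time, which is $O(a)$ if $a\ge w/32$. Suppose that $a<w/32$. The last test read at least $4^J/4>w/16$ keys that were at most $p$. More than $w/32$ of them are unchanged when the partition classifies them, so $|W_>|<31w/32$. Symmetrically, $|W_<|<31w/32$. Since $W$ never grows, iterations of this second kind take $O(|Y|)$ time in total.
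\end{proof}

\subparagraph{The sorting algorithm.}
We can now put the checkpoints in a fixed pattern, which makes the stack unnecessary.

\begin{theorem}\label{thm:sort}
There is a deterministic comparison-based algorithm that resiliently sorts $n$ keys in $O(n\log n+\alpha)$ time and $O(n)$ space. It uses $O(1)$ safe words and does not need to know $\delta$.
\end{theorem}
\begin{proof}
For $i=\lceil\log n\rceil,\dots,1$, divide the array into consecutive blocks of $2^i$ cells, of which the last may be shorter. Call $\Split(Y,2^{i-1})$ on each block $Y$ that has more than $2^{i-1}$ cells. Two safe counters suffice to enumerate these calls.

Take two keys that are never corrupted. Exactly one call puts them on opposite sides of its checkpoint, and no later call moves a key across that checkpoint. By Lemma~\ref{lem:split}, the two keys end up in the right order. The blocks have total size $O(n\log n)$ and the calls are disjoint in time, which gives the running time.
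\end{proof}

\section{Resilient Priority Queues}\label{sec:pq}

\subsection{Description of the Data Structure}

Fix $0\le S\le\log\delta$ and let $k=\lceil\delta^{1/(S+1)}\rceil\ge2$. The data structure has levels $0,1,2,\dots$. Levels $0,\dots,S$ are \emph{short} and the others are \emph{long}. We define
\[
c_i=k^i,\quad q_i=c_i\quad\text{for }i\le S,
\qquad\qquad
c_i=k^{S+1}2^{\,i-S-1},\quad q_i=c_i+\delta\quad\text{for }i>S.
\]
Notice that $c_i$ divides $c_{i+1}$, and that $c_i\ge\delta$ for long levels. Level $i$ divides the sequence of operations into \emph{epochs} of $c_i$ consecutive operations.

All keys are stored in one array $A[1..N]$, where $N$ is the current size of the queue. Level $i$ owns a suffix $P_i=A[b_i..N]$, called its \emph{pool}, and $P_0\subseteq P_1\subseteq\cdots$. Informally, at the beginning of each of its epochs, level $i$ takes the $q_i$ smallest keys of $P_{i+1}$. These suffice for all the deletions of the epoch. We call $R_i=P_{i+1}\setminus P_i$ the \emph{ring} of level $i$.

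The danger is that corruptions make the small keys of $P_i$ look large, so that a newly inserted key overtakes a smaller key of $R_i$. A long level is protected by its $\delta$ surplus keys. A short level cannot afford these, and uses instead a \emph{threshold} $\theta_i$ that separates $P_i$ from $R_i$. We set $\theta_{S+1}=+\infty$.

A level that finds too few keys at the beginning of an epoch is declared \emph{whole} for that epoch. Initially the queue is empty, and all levels are whole, with $b_i=1$ and infinite thresholds. We will see that the whole levels are always those from some index $H$ onwards, and that they have $b_i=1$.

The safe memory holds $N$, $H$, the number $t$ of completed operations, and the values $b_i$ and $\theta_i$ of the short levels. For each long level $i<H$, the position $b_i$ is a replicated variable. Nothing is stored for the whole long levels.

\subsection{The \texttt{Insert} and \texttt{DeleteMin} operations}

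Every operation except the first begins by calling $\Open(i)$ for all levels $i$ such that $c_i$ divides $t$, from the highest one down to level $0$. See Algorithm~\ref{alg:open}, in which $H$ is updated whenever a level changes status. Since $c_0=1$, the threshold $\theta_0$ is recomputed in each operation and can be erased afterwards. The only keys retained in safe memory are thus $\theta_1,\dots,\theta_S$.

\begin{algorithm}[t]
\caption{$\Open(i)$}\label{alg:open}
\small
\eIf{$|P_{i+1}|<q_i$}{
 Declare level $i$ whole; \quad $b_i\gets b_{i+1}$\;
 \lIf{$i\le S$}{$\theta_i\gets+\infty$}
}{
 $\theta\gets\Split(P_{i+1},q_i)$, with the cells of $P_{i+1}$ numbered from right to left\;
 Declare level $i$ not whole; \quad $b_i\gets N-q_i+1$\;
 \lIf{$i\le S$}{$\theta_i\gets\min\{\theta,\theta_{i+1}\}$}
}
\end{algorithm}

After this, $\DeleteMin()$ removes and returns $A[N]$, or reports that the queue is empty if $N=0$.

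$\Insert(x)$ finds the smallest $i\le S+1$ with $x\le\theta_i$, and adds $x$ to $P_i$ but not to $P_{i-1}$. To do so, it increments $N$, which creates a hole at the end of $A$. For $j=0,\dots,i-1$ it moves $A[b_j]$ into the hole, so that the hole is now at position $b_j$, and then increments $b_j$. (If the hole is already at $b_j$, no key moves.) Finally, it writes $x$ into the hole. This takes $O(S+1)$ time. It adds $x$ to $P_i,P_{i+1},\dots$ and does not otherwise change the set of keys in any pool.

\subsection{Analysis of the data structure}

We first show that the pools never run out of keys.

\begin{lemma}\label{lem:sizes}
If level $i$ is whole, then so is level $i+1$, and $P_i$ contains all the keys of the queue. If level $i$ is not whole, it began its epoch with exactly $q_i$ keys. In both cases $|P_i|\le3c_i$.
\end{lemma}
\begin{proof}
Suppose that level $i+1$ is not whole when $\Open(i)$ is called. It began its epoch with $q_{i+1}$ keys, and at most $c_{i+1}-c_i$ operations have been completed since then. Hence $|P_{i+1}|\ge q_{i+1}-c_{i+1}+c_i\ge q_i$, and level $i$ is not declared whole. Since level $i$ is reopened whenever level $i+1$ is, the whole levels are those from some index onwards.

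All sufficiently high levels are still in their first epoch and have $b_i=1$. A level declared whole copies this value from the next level. Insertions do not change it, because they never increment $b_i$ for a long level or for a level with $\theta_i=+\infty$.

The claim on levels that are not whole is immediate from Algorithm~\ref{alg:open}. Finally, a pool begins its epoch with at most $q_i\le2c_i$ keys and gains at most $c_i$ more.
\end{proof}

The next two lemmas describe the protection offered by short and long levels, respectively. Both refer to any moment at which the calls to \Open of the current operation have been completed.

\begin{lemma}\label{lem:short}
For every short level $i$ we have $\theta_i\le\theta_{i+1}$. The uncorrupted keys of $P_i$ are at most $\theta_i$, and the uncorrupted keys of $R_i$ are at least $\theta_i$.
\end{lemma}
\begin{proof}
We use induction on time. If $\Open(i)$ declares the level whole, then $R_i$ is empty and $\theta_i=\theta_{i+1}=+\infty$ by Lemma~\ref{lem:sizes}. Otherwise, the uncorrupted keys of the new pool are at most $\theta$ by Lemma~\ref{lem:split}. They are also at most $\theta_{i+1}$, since they belong to $P_{i+1}$. The uncorrupted keys of $R_i$ are at least $\theta\ge\theta_i$.

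During the epoch, opening a lower level only permutes keys within $P_i$. Since the thresholds are non-decreasing in $i$, an inserted key enters $P_i$ exactly when it is at most $\theta_i$. Deletions and corruptions only shrink the set of uncorrupted keys.
\end{proof}

\begin{lemma}\label{lem:long}
Let $i$ be a long level that is not whole. Then $P_i$ contains an uncorrupted key that is not larger than any uncorrupted key of $R_i$.
\end{lemma}
\begin{proof}
The ring $R_i$ keeps the same keys throughout the epoch, because all inserted keys enter $P_i$ and lower levels only permute keys within $P_i$. The pool began the epoch with $c_i+\delta$ keys. By Lemma~\ref{lem:split}, any of them that is still uncorrupted has the required property. Before the current operation at most $c_i-1$ of them were deleted, and at most $\delta$ are corrupted, so one remains.
\end{proof}

\begin{lemma}\label{lem:correct}
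Let $z$ be the value returned by \DeleteMin on a non-empty queue, and let $z^*=\min\{z,\theta_0\}$. Then $z^*$ is not larger than any uncorrupted key in the queue. If the removed key is uncorrupted, then $z=z^*$.
\end{lemma}
\begin{proof}
Consider the moment at which $A[N]$ is read. Level $0$ has just been opened and $q_0=1$, so $P_0$ consists of the key $A[N]$ by Lemma~\ref{lem:sizes}. The last claim then follows from Lemma~\ref{lem:short}.

We show by induction on $i$ that $z^*$ is at most every uncorrupted key of $P_i$. This is clear for $i=0$. For the inductive step, let $x$ be an uncorrupted key of $R_i$. If level $i$ is short, then $z^*\le\theta_0\le\theta_i\le x$. If it is long, it is not whole since $R_i\ne\emptyset$. Lemma~\ref{lem:long} provides an uncorrupted $y\in P_i$ with $y\le x$, and $z^*\le y$ by induction. The claim follows because $P_H$ is the entire queue.
\end{proof}

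We can now state the main result of this section.

\begin{theorem}\label{thm:pq}
For every $0\le S\le\log\delta$ there is a deterministic comparison-based resilient priority queue that retains $S$ keys and uses $O(S+1)$ safe words. It executes any $m$ operations in
\[
O\big(m\,(\log n+(S+1)\,\delta^{1/(S+1)})+\alpha\big)
\]
time and $O(n)$ space, where $n$ is the maximum size of the queue.
\end{theorem}
\begin{proof}
Correctness is given by Lemma~\ref{lem:correct}. Apart from the calls to \Open, an operation takes $O(S+1)$ time. The calls to \Split are disjoint in time, so their terms $\alpha'$ add up to $O(\alpha)$, and we ignore these terms from now on.

$\Open(i)$ is called at most $m/c_i$ times. By Lemmas~\ref{lem:split} and~\ref{lem:sizes}, each call takes $O(c_{i+1})$ time. This includes the access to replicated variables, which is needed only if level $i+1$ is long, and hence only if $c_{i+1}\ge\delta$. Each of the $S+1$ short levels therefore costs $O(mk)$, and each of the $O(\log n)$ long levels with $c_i\le n$ costs $O(m)$. If $c_i>n$, levels $i$ and $i+1$ are always whole and $\Open(i)$ takes $O(1)$ time. Such levels cost $O(\sum_i m/c_i)=O(m)$ in total.

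The array $A$ and the scratch arrays take $O(n)$ cells. A replicated variable exists only for long levels with $\delta\le c_i\le n$. If there are any, they take $O(\delta(1+\log(n/\delta)))=O(n)$ cells. These three areas can be interleaved in memory, so $n$ need not be known in advance.
\end{proof}

The definition in~\cite{DS15} further requires that a corrupted key returned by \DeleteMin be no larger than the uncorrupted ones. By Lemma~\ref{lem:correct}, we meet this requirement at no cost by reporting the removed key with value $z^*$. If values must be reported exactly as stored, we can instead insert $z$ as a new key and repeat the deletion whenever $z>\theta_0$. Each repetition is due to a different corruption, so this adds at most $2\alpha$ operations.

\section{Lower Bounds}\label{sec:lower}

In this section algorithms are deterministic and keys are atomic. A \emph{step} either copies a key from one location to another or compares the keys in two locations. We say that it \emph{accesses} the one or two keys that it reads. Only steps are counted. All other information is free and is never corrupted, and an algorithm gives its answers by naming locations. We also regard a key as corrupted as soon as the adversary overwrites \emph{any} copy of it. These conventions favour the algorithm, so the bounds apply to every deterministic comparison-based algorithm in the Faulty-RAM model.

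\subsection{Sorting without safe keys}

We begin with a simple form of the argument. It shows that holding a key in safe memory, as we do with the pivot, is unavoidable.

\begin{proposition}\label{prop:nosafe}
Let $\delta\le n$. A resilient sorting algorithm that keeps no key in safe memory between steps makes $\Omega(n\delta)$ comparisons, even if no corruption occurs.
\end{proposition}
\begin{proof}
Run the algorithm on the keys $1,\dots,n$ without corruptions. Suppose that some key $z\le n-\delta/2-1$ takes part in at most $\delta/2$ comparisons. Then some key $z'>z$ is never compared with $z$.

Run the algorithm again, with the input value of $z$ changed to $z'+1/2$. Whenever $z$ is about to be compared with a key $y$ such that $z<y<z'$ in the first run, the adversary sets the cell holding $y$ to $n+1$, and restores it after the comparison. This takes at most $\delta$ corruptions and preserves all outcomes. The algorithm thus outputs $z$ before $z'$, although both are uncorrupted and $z$ is now the larger. Hence each key $z\le n-\delta/2-1$ takes part in more than $\delta/2$ comparisons.
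\end{proof}

\subsection{Priority queues}

Fix a resilient priority queue that retains $S$ keys. We place no limit on the safe memory it uses \emph{during} an operation. Let $n\ge2\delta$ and consider the following execution, in which no corruption occurs. First, the keys $1,\dots,n$ are inserted. Then there are $n$ \emph{rounds}. Round $t$ inserts the key $x_t=t-1/2$ and calls \DeleteMin twice, obtaining $x_t$ and then $t$.

Before returning $x_t$, the queue must be sure that no key $j\ge t$ is smaller. The next lemma says that it needs a safe key between the two, a recent access to $j$, or a great deal of work.

\begin{lemma}\label{lem:access}
Let $1\le u\le t\le j\le n$ be integers. Suppose that no key of $[t,j]$ is in safe memory at the beginning of round $u$, and that rounds $u,\dots,t$ contain at most $\delta$ accesses. Then key $j$ is accessed in these rounds.
\end{lemma}
\begin{proof}
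Suppose not. Let $I$ be the time interval from the beginning of round $u$ until $x_t$ is returned. Define $\varphi(x)=j+x/(n+1)$ for $x\in\{x_t,t,t+1,\dots,j-1\}$, and $\varphi(x)=x$ for all the other keys inserted by the end of $I$. The moved keys land in $(j,j+1)$, and $\varphi$ preserves the order of all keys other than $j$.

Consider a second execution that agrees with the first until round $u$ begins. At that moment the adversary replaces $x$ by $\varphi(x)$ in every cell that holds a key $x\in[t,j)$ and that, in the first execution, is read during $I$ before being overwritten. There are at most $\delta$ such cells. Moreover, round $t$ inserts $\varphi(x_t)$ in place of $x_t$.

The safe memory initially holds no key of $[t,j)$. By induction on the steps of $I$, whenever the first execution reads a key $x$, the second reads $\varphi(x)$ from the same location. As $j$ is never read, all comparisons have the same outcomes. The first \DeleteMin of round $t$ therefore returns $\varphi(x_t)>j$. But neither this key nor $j$ is corrupted, and $j$ is still in the queue. This is a contradiction.
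\end{proof}

To use the lemma, we measure distances from the front of the queue on a logarithmic scale. On this scale each safe key protects only an interval of bounded length, and the unprotected distances force accesses.

\begin{theorem}\label{thm:lower}
Let $0\le S\le\log\delta$ and $n\ge2\delta$. Every deterministic comparison-based resilient priority queue that retains $S$ keys takes
\[
\Omega\big(n\,(\log n+(S+1)\,\delta^{1/(S+1)})\big)
\]
time on some sequence of $O(n)$ operations, even if no corruption occurs.
\end{theorem}
\begin{proof}
A priority queue can sort, which gives the bound $\Omega(n\log n)$. Let $s=S+1$. If $\delta^{1/s}<100$, then $s\delta^{1/s}=O(\log n)$ and we are done. Otherwise, set
\[
K=\lfloor\delta^{1/s}/50\rfloor\ge2,\qquad D=\lfloor\delta/s\rfloor,\qquad U=n-\delta\ge n/2.
\]
Let $M$ be the number of accesses in the execution described above. It suffices to prove that $M\ge UsK/8$, since $K\ge\delta^{1/s}/100$ and each step makes at most two accesses.

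Fix a round $u\le U$. Call an integer $y\in[K,D]$ \emph{exposed} for $u$ if no key of $[u+\lfloor y/K\rfloor,\,u+y]$ is in safe memory when round $u$ begins. A safe key $u+a$ can prevent $y$ from being exposed only if $a$ is a positive integer and $a\le y<K(a+1)$. The sum of $1/y$ over these values of $y$ is at most $1+\ln(2K)=\ln(2eK)$. There are at most $s-1$ safe keys, and $\sum_{y=K}^D1/y\ge\ln((D+1)/K)$. Therefore
\begin{equation}\label{eq:exposed}
\sum_{y\text{ exposed for }u}\frac1y\;\ge\;\ln\frac{\delta}{s}-s\ln(2eK)\;\ge\;s\ln\frac{50}{2e}-\ln s\;\ge\;s.
\end{equation}
In particular, $K\le D$.

Call $u$ \emph{busy} if rounds $u,\dots,u+\lfloor D/K\rfloor$ contain more than $\delta$ accesses. Each access lies in at most $\lfloor D/K\rfloor+1\le2\delta/(sK)$ such ranges of rounds. If at least $U/2$ of the rounds $u\le U$ are busy, then $M\cdot2\delta/(sK)\ge\delta U/2$, that is, $M\ge UsK/4$.

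Assume then that at least $U/2$ of these rounds are not busy. Let $u$ be one of them and let $y$ be exposed for $u$. Lemma~\ref{lem:access}, with $t=u+\lfloor y/K\rfloor$ and $j=u+y$, provides an access to key $u+y$ in some round $v$ with $0\le v-u\le y/K$. We charge $1/y$ to this access. By~\eqref{eq:exposed}, the total charge is at least $Us/2$.

It remains to bound the charge received by a single access. Suppose that it is made in round $v$ to key $j$, and let $r=j-v$. If a pair $(u,y)$ charges it, then $y=j-u$ and $r=y-(v-u)\in[y/2,y]$. It follows that $r\ge K/2$, that $0\le v-u\le2r/K$, and that the amount charged is at most $1/r$. Since $u$ determines $y$, the access receives at most
\[
\Big(\frac{2r}{K}+1\Big)\frac1r\;\le\;\frac4K .
\]
Hence $4M/K\ge Us/2$, as required.
\end{proof}

\end{document}
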